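\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\tM}{\widetilde{\mathbb M}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\tN}{\widetilde N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hD}{\widehat D}
\newcommand{\Bx}{\operatorname{Box}}

\begin{document}

\title{\sc A Short Proof of the Coarea Formula for $C^1$ Contact Mappings
of Carnot--Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
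We give a short self-contained proof of the Karmanova--Vodopyanov coarea
formula for contact mappings of Carnot manifolds. The mapping and the basis
vector fields need only be of class $C^1$. The proof rests on one fact: in
dilated normal coordinates the mapping converges in $C^1$ to its
sub-Riemannian differential. At regular points this gives the measure of
the level sets by a change of variables. At all other points it shows that
small balls have small images, so that these points are negligible on
almost every level set.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the identity
\begin{equation}\label{srcoarea}
\int\limits_{\M}\cJ^{SR}_{\tN}(\varphi,x)\,d\cH^{\nu}(x)
=\int\limits_{\tM}d\cH^{\tilde\nu}(t)
\int\limits_{\varphi^{-1}(t)}d\cH^{\nu-\tilde\nu}(u)
\end{equation}
for a contact mapping $\varphi:\M\to\tM$ of Carnot manifolds of Hausdorff
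dimensions $\nu$ and $\tilde\nu$. The factor $\cJ^{SR}_{\tN}$ is a constant
multiple of $\sqrt{\det(\hD\varphi\,\hD\varphi^*)}$, where $\hD\varphi$ is
the sub-Riemannian differential, or $hc$-differential. M.~Karmanova and
S.~Vodopyanov \cite{KV} proved \eqref{srcoarea} for mappings and basis
vector fields of class $C^{M+1}$, where $M$ is the depth of $\M$, and also
for $C^1$ mappings whose characteristic set has measure zero. We prove it
for all $C^1$ contact mappings and $C^1$ basis vector fields.

In Euclidean spaces \eqref{srcoarea} is the classical coarea formula
\cite[3.2.11]{F}. Its first sub-Riemannian versions concern real functions
and are due to P.~Pansu \cite{P} on the Heisenberg group and J.~Heinonen
\cite{H} on Carnot groups. V.~Magnani obtained a coarea inequality for
Lipschitz mappings of Carnot groups \cite{M02}, and the equality for
Riemannian Lipschitz mappings of a Carnot group to $\R^k$ \cite{M08}.
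More recent work deals with mappings that are regular only in the intrinsic
sense. A.~Julia, S.~Nicolussi Golo and D.~Vittone \cite{JNV} treat
$C^1_H$ mappings of Carnot groups under a splitting condition on the kernel
of the differential, and G.~Antonelli and R.~Young \cite{AY} treat
Lipschitz mappings $\mathbb H^n\to\R^{2n}$. Those results neither contain
nor follow from the one considered here. For general Carnot manifolds we
know of no proof of \eqref{srcoarea} other than that of Karmanova and
Vodopyanov.

Their proof starts from the Riemannian coarea formula. It computes the area
cut from a tangent plane by a sub-Riemannian ball, passes from the plane to
the level set, and compares the Gram determinants of $D\varphi$ and
$\hD\varphi$. The characteristic set is handled by a Taylor expansion of
order $M$, and the set where $D\varphi$ degenerates by a separate argument.

We keep the boxes of \cite{KV} and the general plan, which goes back to
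Pansu, of comparing two measures on each level set. The rest is replaced by
three observations.
\begin{itemize}
\item In dilated normal coordinates, $\varphi$ converges to $\hD\varphi(x)$
in the ordinary $C^1$ topology (Theorem~\ref{blowup}). This follows from a
linear ODE and the chain rule.
\item On the level sets it is better to use the Gelfand--Leray measure, that
is, the quotient of the volumes of $\M$ and $\tM$, than the Riemannian
area. It has the same expression in all coordinates, so its value on a
small box can be read off from the $C^1$ limit (Theorem~\ref{density}).
Neither tangent planes nor the Riemannian coarea factor appear.
\item Where $\hD\varphi$ is not onto, the image of a box of radius $r$ has
volume $o(r^{\tilde\nu})$. Counting boxes then disposes of the
characteristic set and the degeneration set together
(Theorem~\ref{singular}). This is why no higher derivatives are needed.
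\end{itemize}
The proof uses only the basic theory of ODEs, the inverse function theorem,
the Arzel\`a--Ascoli theorem and elementary measure theory. In particular,
it does not invoke the Ball--Box theorem, the nilpotent tangent cone, or the
$hc$-differentiability theorem.

The individual tools have well-known sources. Rescaled exponential charts
come from Nagel, Stein and Wainger \cite{NSW}. The ODE in
Lemma~\ref{chart} is the classical equation for the differential of the
exponential mapping. It was applied to such charts by Tao and Wright
\cite{TW}, and to $C^1$ vector fields in \cite{MM} and \cite[\S9.1]{SS};
see also \cite{G} for nilpotent approximation of $C^1$ fields.
Theorem~\ref{blowup} is a $C^1$ form of Vodopyanov's $hc$-differentiability
theorem \cite{V}, and for smooth mappings a closely related approximation
is due to Choi and Ponge \cite{CP}. Blow-up is also the method of
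\cite{M08} for measuring level sets in groups. Lemma~\ref{covering} is the
usual Vitali argument \cite[2.8]{F}. The proof of Theorem~\ref{singular}
adapts that of Eilenberg's inequality \cite[2.10.25]{F}; for Carnot groups
the corresponding Sard-type statement is due to Magnani \cite{M02}.

Section~2 contains the definitions and the convergence theorem. Sections~3
and~4 treat the regular set and its complement. Section~5 derives
\eqref{srcoarea} and discusses the normalization of $\cH^\nu$ and
$\cH^{\tilde\nu}$, on which the constant in the coarea factor depends.

\section{Preliminaries}

\begin{defn}[cf.~{\cite[Definition 2.1]{KV}}]\label{space}
A \emph{Carnot--Carath\'eodory space} is a smooth second countable
$N$-dimensional manifold $\M$ with a filtration
$H_1\subsetneq\dots\subsetneq H_M=T\M$ that is given near each point by a
basis of $C^1$ vector fields $X_1,\dots,X_N$ with degrees
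$d_i\in\{1,\dots,M\}$, in the following sense:

(1) $H_k=\operatorname{span}\{X_i:d_i\le k\}$ for all $k$;

(2) $[X_i,X_j]=\sum_k c_{ijk}X_k$, where $c_{ijk}=0$ if $d_k>d_i+d_j$.

\noindent It is a \emph{Carnot manifold} if in addition

(3) for $k<M$, the space $H_{k+1}$ is spanned at each point by $H_k$ and the
brackets $[X_i,X_j]$ with $d_i=1$, $d_j=k$.
\end{defn}

The functions $c_{ijk}$ are continuous. We put $H_k=T\M$ for $k>M$.

\begin{notat}
Let $n_k$ be the number of basis fields of degree $k$, and let
$\nu=\sum_i d_i$. Write $v\in\R^N$ as $(v^1,\dots,v^M)$, where
$v^k\in\R^{n_k}$ collects the coordinates of degree $k$, and put
$$
\|v\|=\max_k|v^k|,\qquad B=\{v:\|v\|\le1\},\qquad
\delta_r=\operatorname{diag}(r^{d_1},\dots,r^{d_N}).
$$
Thus $B$ is a product of Euclidean balls, and $RB=\{v:\|v\|\le R\}$. The
volume of the unit ball of $\R^n$ is $\omega_n$, with $\omega_0=1$. Let
$\mu$ be the volume on $\M$ whose density equals $1$ on the basis
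$X_1,\dots,X_N$. A tilde marks the corresponding objects on $\tM$.
\end{notat}

\begin{assump}\label{assump}
Throughout, $\M$ is a Carnot manifold, $\tM$ is a Carnot--Carath\'eodory
space, $s=\nu-\tilde\nu\ge0$, and $\varphi\in C^1(\M,\tM)$ is
\emph{contact}, that is, $D\varphi(H_1)\subset\widetilde H_1$.

The measures and the coarea factor in \eqref{srcoarea} are defined through
the basis fields. We therefore fix a basis on all of $\M$ and one on all of
$\tM$. Neither space is assumed compact or complete, so both may be domains
of local bases; see Remark~\ref{gluing}.
\end{assump}

\begin{defn}\label{boxes}
Let $\theta_x(v)=\exp\bigl(\sum_i v_iX_i\bigr)(x)$ be the time-one flow,
wherever it is defined. Put
$$
\theta_{x,r}=\theta_x\circ\delta_r,\qquad \Bx(x,r)=\theta_{x,r}(B).
$$
The \emph{spherical Hausdorff measure} of $E\subset\M$ is
$\cH^s(E)=\lim_{\delta\to0}\cH^s_\delta(E)$, where
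$$
\cH^s_\delta(E)=\omega_s\inf\Bigl\{\sum_i r_i^s:\
E\subset\bigcup_i\Bx(x_i,r_i),\ x_i\in E,\ 0<r_i\le\delta\Bigr\}
$$
and the coverings are at most countable.
\end{defn}

The boxes are the closed balls of the quasimetric $d_2$ of \cite{KV}, and
$\cH^s$ is the measure used there. Open balls give the same $\cH^s$, since
all radii may be multiplied by $1+\varepsilon$. The set function $\cH^s$ is
clearly countably subadditive. As the centers must lie in $E$, we take care
never to assume that it is monotone.

The mapping $(x,v)\mapsto\theta_x(v)$ is of class $C^1$ near
$\M\times\{0\}$, and $D\theta_x(0)e_i=X_i(x)$. Fix a compact set
$K\subset\M$ and $R>0$. By the inverse function theorem, for all small $r$
and all $x\in K$ the mapping $\theta_{x,r}$ is a $C^1$ diffeomorphism of a
neighborhood of $RB$ onto an open set. The boxes shrink to their centers
uniformly on $K$. Reversing the flow, we see that
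\begin{equation}\label{symm}
y\in\Bx(x,r)\iff x\in\Bx(y,r).
\end{equation}

The next lemma is the only place where condition (3) is used.

\begin{lem}\label{filtration}
We have $D\varphi(H_k)\subset\widetilde H_k$ for all $k$.
\end{lem}

\begin{proof}
Suppose that this holds for some $k<M$. Let $X$ and $Y$ be basis fields of
degrees $1$ and $k$. Let $\alpha$ be a $1$-form of the basis dual to
$\{\widetilde X_l\}$ that vanishes on $\widetilde H_{k+1}$. By (3), it
suffices to show that $(\varphi^*\alpha)([X,Y])=0$. For smooth $\varphi$,
Cartan's formula gives
$$
(\varphi^*\alpha)([X,Y])=X\bigl((\varphi^*\alpha)(Y)\bigr)
-Y\bigl((\varphi^*\alpha)(X)\bigr)-(\varphi^*d\alpha)(X,Y).
$$
Approximating $\varphi$ locally in $C^1$ by smooth mappings, we obtain the
same identity for $\varphi\in C^1$ in the sense of distributions, because
$X$, $Y$ and $\alpha$ are $C^1$. By the induction hypothesis,
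$(\varphi^*\alpha)(X)$ and $(\varphi^*\alpha)(Y)$ vanish identically. So does
the last term, since by (2)
$d\alpha(\widetilde X_a,\widetilde X_b)
=-\alpha([\widetilde X_a,\widetilde X_b])=0$
for $\tilde d_a=1$ and $\tilde d_b\le k$.
\end{proof}

\begin{defn}\label{hcdiff}
Let $A(x)=(a_{li}(x))$ be the matrix of $D\varphi(x)$ in the bases $\{X_i\}$
and $\{\widetilde X_l\}$. Its matrix in the rescaled bases $\{r^{d_i}X_i\}$
and $\{r^{\tilde d_l}\widetilde X_l\}$ is
$$
A_r(x)=\bigl(r^{d_i-\tilde d_l}a_{li}(x)\bigr).
$$
By Lemma~\ref{filtration}, $a_{li}=0$ if $d_i<\tilde d_l$. Hence $A_r(x)$
extends continuously in $(x,r)$ to $r=0$. The \emph{$hc$-differential} is
$\hD\varphi(x)=A_0(x)$, the block-diagonal part of $A(x)$. This is the
matrix from which the coarea factor is computed in
\cite[Property 2.18]{KV}.
\end{defn}

The next two lemmas hold on every Carnot--Carath\'eodory space, and in
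particular on $\tM$.

\begin{lem}\label{chart}
Let $P_{x,r}(v)$ be the matrix whose $j$th column gives the components of
$\partial_j\theta_{x,r}(v)$ in the basis $\{r^{d_i}X_i\}$. Then
$P_{x,r}(v)$ extends continuously in $(x,r,v)$ to $r=0$. The matrix
$P_{x,0}(v)$ is polynomial in $v$ and has determinant $1$. For $r\ge0$,
\begin{equation}\label{rays}
P_{x,r}(0)=I,\qquad P_{x,r}(v)v=v.
\end{equation}
\end{lem}

\begin{proof}
Put $Y_i=r^{d_i}X_i$ and $V=\sum_i v_iY_i$. The curve
$\gamma(\tau)=\theta_{x,r}(\tau v)$ solves $\dot\gamma=V(\gamma)$. In local
coordinates, $\xi=\partial\gamma/\partial v_j$ therefore solves the
variational equation $\dot\xi=Y_j+DV\,\xi$. Substituting
$\xi=\sum_l W_{lj}Y_l(\gamma)$, where $W(\tau)=\tau P_{x,r}(\tau v)$, we get
$$
\sum_l\dot W_{lj}Y_l=Y_j+\sum_l W_{lj}(DV\,Y_l-DY_l\,V)
=Y_j-\sum_l W_{lj}[V,Y_l].
$$
In other words,
$$
\dot W=I-QW,\quad W(0)=0,\qquad
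Q_{kl}=\sum_i v_i\,r^{d_i+d_l-d_k}c_{ilk}\bigl(\theta_x(\tau\delta_rv)\bigr).
$$
By (2), no negative powers of $r$ occur in $Q$. Thus $Q$ is continuous in
$(x,r,v,\tau)$ up to $r=0$, and so is the solution $W$. This gives the
extension of $P_{x,r}(v)=W(1)$.

At $r=0$ the matrix $Q$ is independent of $\tau$ and linear in $v$, and
$Q_{kl}=0$ unless $d_k>d_l$. So $Q$ is nilpotent, and
$P_{x,0}(v)=\sum_{p\ge0}(-Q)^p/(p+1)!$ is polynomial and unipotent.
Finally, for $r>0$ the identities \eqref{rays} say that
$D\theta_{x,r}(0)e_j=Y_j$ and $\dot\gamma(1)=V$. They pass to the limit
$r\to0$.
\end{proof}

In particular, $\theta_{x,r}^*\mu=r^\nu|\det P_{x,r}(v)|\,dv$, and so
\begin{equation}\label{volume}
\mu(\Bx(x,r))=r^\nu(1+o(1))\prod_k\omega_{n_k}
\end{equation}
as $r\to0$, uniformly for $x$ in compact sets.

For a piecewise $C^1$ curve $\gamma$ write
$\dot\gamma=\sum_i u_ir^{d_i}X_i(\gamma)$, and call
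$\ell_r(\gamma)=\int\|u\|\,d\tau$ its \emph{$r$-length}. The ray
$\tau\mapsto\theta_{x,r}(\tau v)$, $0\le\tau\le1$, has $r$-length $\|v\|$.
Also $\ell_{\Lambda r}\le\ell_r/\Lambda$ for $\Lambda\ge1$.

\begin{lem}\label{curves}
Given a compact set $K\subset\M$ and $R\ge3$, there is $\Lambda\ge1$ such
that the following holds for all small $r$ and all $x\in K$.

{\bf (a)} Every curve starting at $x$ with $\ell_r\le R$ lies in
$\Bx(x,\Lambda r)$.

{\bf (b)} If $\Bx(y,r)$ meets $\Bx(x,r)$, then
$\Bx(y,r)\subset\Bx(x,\Lambda r)$.
\end{lem}

\begin{proof}
By Lemma~\ref{chart}, there is $C\ge1$ with $\|P_{x,\rho}(v)^{-1}\|\le C$ for
$x\in K$, $v\in B$ and small $\rho$. Put $\Lambda=2CR$ and $\rho=\Lambda r$.
While a curve $\gamma$ as in (a) stays in the open set
$\theta_{x,\rho}(\operatorname{int}B)$, the curve
$w=\theta_{x,\rho}^{-1}\circ\gamma$ satisfies
$\dot w=P_{x,\rho}(w)^{-1}u$, where $u$ lists the components of
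$\dot\gamma$ in the basis $\{\rho^{d_i}X_i\}$. Hence
$\|w\|\le C\ell_\rho(\gamma)\le1/2$, and $\gamma$ never leaves that open
set. This proves (a). In (b), three rays lead from $x$ to a common point of
the boxes, then to $y$, and then to any given point of $\Bx(y,r)$. Their
total $r$-length is at most $3$.
\end{proof}

\begin{thm}\label{blowup}
Let $x_j\to x$ in $\M$ and $r_j\to0+$. Put $\theta_j=\theta_{x_j,r_j}$ and
$\tilde\theta_j=\tilde\theta_{\varphi(x_j),r_j}$. Then the mappings
$$
\psi_j=\tilde\theta_j^{-1}\circ\varphi\circ\theta_j
$$
are defined on $2B$ for large $j$ and converge in $C^1(2B)$ to the linear
mapping $L=\hD\varphi(x)$.
\end{thm}

\begin{proof}
{\bf Step I.} For $v\in2B$, the velocity of the curve
$\tau\mapsto\varphi(\theta_j(\tau v))$ has components
$A_{r_j}(\theta_j(\tau v))v$ in the rescaled basis. So these curves have
uniformly bounded $r_j$-lengths. By Lemma~\ref{curves}(a) on $\tM$, the
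mappings $\psi_j$ are defined on $2B$ for large $j$ and take values in a
fixed bounded set $\tilde\delta_\Lambda\widetilde B$. The chain rule gives
\begin{equation}\label{chain}
D\psi_j(v)=\widetilde P_{\varphi(x_j),r_j}(\psi_j(v))^{-1}\,
A_{r_j}(\theta_j(v))\,P_{x_j,r_j}(v).
\end{equation}
By Lemma~\ref{chart}, the right-hand side is uniformly bounded. Thus every
subsequence of $\{\psi_j\}$ has a further subsequence that converges
uniformly, and then, by \eqref{chain}, in $C^1$. The limit $\psi$ satisfies
$\psi(0)=0$ and
$$
D\psi(v)=\widetilde P_{\varphi(x),0}(\psi(v))^{-1}\,L\,P_{x,0}(v).
$$

{\bf Step II.} It remains to show that $\psi=L$. Fix $v\in2B$. By
\eqref{rays} on $\M$, the curve $w(\tau)=\psi(\tau v)$ solves
$$
\dot w=\widetilde P_{\varphi(x),0}(w)^{-1}Lv,\qquad w(0)=0.
$$
By \eqref{rays} on $\tM$, so does the curve $w(\tau)=\tau Lv$. The
right-hand side is polynomial in $w$, so the solution is unique, and
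$\psi(v)=Lv$.
\end{proof}

\section{Properties of Level Sets}

\begin{defn}\label{factor}
The \emph{regular set} is
$\D=\{x\in\M:\operatorname{rank}\hD\varphi(x)=\tN\}$. It is open. If it is
nonempty, then every diagonal block of $\hD\varphi$ is onto at its points,
so $n_k\ge\tilde n_k$ for all $k$. In this case put
$$
\kappa=\prod_k\omega_{n_k-\tilde n_k},\qquad
\cJ(x)=\frac{\omega_s}{\kappa}
\sqrt{\det\bigl(\hD\varphi(x)\hD\varphi(x)^*\bigr)}\quad\text{for }x\in\D.
$$
In all cases put $\cJ=0$ outside $\D$.
\end{defn}

For $x\in\D$ the matrix $A_r(x)$ has rank $\tN$ when $r$ is small. Hence
$\varphi$ is a submersion on $\D$. Call a pair of local $C^1$
parametrizations $\Gamma(w,z)$ of $\D$ and $\widetilde\Gamma(w)$ of $\tM$,
where $w\in\R^{\tN}$ and $z\in\R^{N-\tN}$, \emph{adapted} if
$$
\varphi(\Gamma(w,z))=\widetilde\Gamma(w).
$$
By the inverse function theorem, adapted pairs exist near every point
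of~$\D$.

\begin{defn}\label{leray}
For an adapted pair write $\Gamma^*(\cJ\mu)=m(w,z)\,dw\,dz$ and
$\widetilde\Gamma^*\tilde\mu=\tilde m(w)\,dw$. The \emph{Gelfand--Leray
measure} $\sigma_t$, $t=\widetilde\Gamma(w)$, of a Borel subset $E$ of the
range of $\Gamma$ is
\begin{equation}\label{sigma}
\sigma_t(E)=\int\limits_{\{z:\,\Gamma(w,z)\in E\}}
\frac{m(w,z)}{\tilde m(w)}\,dz.
\end{equation}
For $t$ outside the range of $\widetilde\Gamma$ put $\sigma_t(E)=0$. If
$N=\tN$, then $dz$ is the unit mass on $\R^0$.
\end{defn}

Two adapted pairs differ by a change of variables of the form
$(w,z)\mapsto(w'(w),z'(w,z))$, whose Jacobian is
$\det\partial_ww'\cdot\det\partial_zz'$. The first factor cancels in
$m/\tilde m$, so \eqref{sigma} does not depend on the pair. We thus obtain,
for \emph{every} $t\in\tM$, a Radon measure $\sigma_t$ on $\D$ concentrated
on $\varphi^{-1}(t)$. Split a Borel set $E\subset\D$ into countably many
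pieces, each in the range of some $\Gamma$. Fubini's theorem then shows that
$t\mapsto\sigma_t(E)$ is Borel and
\begin{equation}\label{fubini}
\int\limits_E\cJ\,d\mu=\int\limits_{\tM}\sigma_t(E)\,d\tilde\mu(t).
\end{equation}
Our task is to identify $\sigma_t$ with $\cH^s$.

\begin{thm}\label{density}
As $r\to0$, uniformly for $x$ in compact subsets of $\D$,
$$
\sigma_{\varphi(x)}(\Bx(x,r))=\omega_sr^s(1+o(1)).
$$
\end{thm}

\begin{proof}
It suffices to argue along sequences $x_j\to x\in\D$ and $r_j\to0$. We use
the notation of Theorem~\ref{blowup}.

{\bf Step I.} Identify $\ker L$ with $\R^{N-\tN}$ by a Euclidean isometry,
and let $\pi$ be the orthogonal projection of $\R^N$ onto $\ker L$. Put
$$
F=(L,\pi),\qquad F_j=(\psi_j,\pi),\qquad G_j=F^{-1}\circ F_j.
$$
Here $F$ is invertible, with $|\det F|=\sqrt{\det(LL^*)}$ and
$F^{-1}(0,z)=z$. By Theorem~\ref{blowup}, $G_j\to\operatorname{id}$ in
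$C^1(2B)$, and $G_j(0)=0$. Fix $\varepsilon\in(0,1)$. For large $j$ the
mapping $G_j-\operatorname{id}$ is $\varepsilon$-Lipschitz on $2B$ in the
norm $\|\cdot\|$. Hence $G_j$ and $F_j$ are diffeomorphisms of
$\operatorname{int}2B$ onto open sets, and
\begin{equation}\label{squeeze}
(1-\varepsilon)B\subset G_j(B)\subset(1+\varepsilon)B.
\end{equation}
The first inclusion holds because, for $a\in(1-\varepsilon)B$, the mapping
$v\mapsto a+v-G_j(v)$ is a contraction of $B$ into itself.

{\bf Step II.} For large $j$ the pair $\Gamma=\theta_j\circ F_j^{-1}$,
$\widetilde\Gamma=\tilde\theta_j$ is adapted, and
$\widetilde\Gamma(0)=\varphi(x_j)$. By Lemma~\ref{chart}, we have
$\tilde m(0)=r_j^{\tilde\nu}$ and, uniformly for $v\in B$,
$$
m(F_j(v))=\frac{\cJ(\theta_j(v))\,r_j^\nu\,|\det P_{x_j,r_j}(v)|}
{|\det DF_j(v)|}=\frac{\omega_s}{\kappa}\,r_j^\nu(1+o(1)).
$$
Next, $\Gamma(0,z)\in\Bx(x_j,r_j)$ if and only if $(0,z)\in F_j(B)$, that
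is, $z\in\ker L\cap G_j(B)$. Writing $|\cdot|$ for Lebesgue measure on
$\ker L$, we get from \eqref{sigma}
$$
\sigma_{\varphi(x_j)}(\Bx(x_j,r_j))
=\frac{\omega_s}{\kappa}\,r_j^s(1+o(1))\,|\ker L\cap G_j(B)|.
$$
By \eqref{squeeze}, the last factor tends to $|\ker L\cap B|$. Since $L$ is
block-diagonal and onto, $\ker L\cap B$ is a product of Euclidean unit balls
of dimensions $n_k-\tilde n_k$. Its measure is $\kappa$.
\end{proof}

The following lemma holds on every Carnot--Carath\'eodory space and for
every integer $s\ge0$.

\begin{lem}\label{covering}
Let $U\subset\M$ be open, let $S\subset\M$ be closed, and let $\sigma$ be a
Radon measure on $U$. Suppose that $\sigma(\Bx(x,r))=\omega_sr^s(1+o(1))$
uniformly for $x$ in compact subsets of $S\cap U$. Then every Borel set
$E\subset S$ satisfies $\cH^s(E)\ge\sigma(E\cap U)$, with equality if
$E\subset U$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$.

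{\bf Step I.} Let $K\subset E\cap U$ be compact, and let $K'\subset U$ be a
compact neighborhood of $K$. Take a covering as in the definition of
$\cH^s_\delta(E)$, with $\delta$ small. By \eqref{symm}, those of its boxes
that meet $K$ have centers in $K'\cap S$. They therefore satisfy
$\sigma(\Bx(x_i,r_i))\le(1+\varepsilon)\omega_sr_i^s$. Summing, we get
$\sigma(K)\le(1+\varepsilon)\cH^s(E)$. Inner regularity gives
$\sigma(E\cap U)\le\cH^s(E)$.

{\bf Step II.} Let $E\subset U$. In proving $\cH^s(E)\le\sigma(E)$ we may
assume, by countable subadditivity, that $\overline E$ is a compact subset
of $U$. Take $\Lambda$ from Lemma~\ref{curves} for $\overline E$, and an
open set $O$ with $E\subset O\subset U$ and
$\sigma(O)\le\sigma(E)+\varepsilon$. For small $\delta$, let $\mathcal F$ be
the family of boxes of radius at most $\delta$ that are centered in $E$ and
contained in $O$.

For $q=0,1,\dots$ in turn, select a maximal family of members of
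$\mathcal F$ with radii in $(2^{-q-1}\delta,2^{-q}\delta]$ that are disjoint
from each other and from the boxes selected before. Every member of
$\mathcal F$ then meets a selected box of at least half its radius. The
selected boxes are disjoint and have positive measure, so they form an at
most countable family $B_i=\Bx(x_i,r_i)$, and
$$
\omega_s\sum_i r_i^s\le(1+\varepsilon)\sum_i\sigma(B_i)
\le(1+\varepsilon)(\sigma(E)+\varepsilon)<\infty.
$$
A point $y\in E$ outside the compact set $\bigcup_{i\le p}B_i$ is the center
of a member of $\mathcal F$ that misses this set. That member meets some
$B_i$ with $i>p$ and has radius at most $2r_i$. By Lemma~\ref{curves}(b),
$y\in\Bx(x_i,2\Lambda r_i)$. Consequently,
$$
\cH^s_{2\Lambda\delta}(E)\le\omega_s\sum_{i\le p}r_i^s
+\omega_s(2\Lambda)^s\sum_{i>p}r_i^s.
$$
Now let $p\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{regular}
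{\bf I.} For every $t\in\tM$ and every Borel set $E\subset\varphi^{-1}(t)$
we have $\cH^s(E)\ge\sigma_t(E\cap\D)$, with equality if $E\subset\D$.

{\bf II.} On Borel subsets of $\M$, the measure $\cH^\nu$ of
Definition~$\ref{boxes}$ equals $\omega_\nu\mu/\prod_k\omega_{n_k}$. The
analogous identity holds on $\tM$.
\end{cor}

\begin{proof}
For {\bf I}, apply Lemma~\ref{covering} with $U=\D$ and
$S=\varphi^{-1}(t)$, using Theorem~\ref{density}. For {\bf II}, apply it
with $U=S=\M$ and exponent $\nu$, using \eqref{volume}.
\end{proof}

\section{The Characteristic Set and the Degeneration Set}

In \cite{KV} the closed set $\M\setminus\D$ is divided into the
degeneration set, where $D\varphi$ is not onto, and the characteristic set,
where $D\varphi$ is onto but $\hD\varphi$ is not. One argument covers both.

\begin{thm}\label{singular}
For $\tilde\mu$-almost all $t\in\tM$, every set
$E\subset\varphi^{-1}(t)\setminus\D$ satisfies $\cH^s(E)=0$.
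\end{thm}

\begin{proof}
By countable subadditivity, it suffices to fix a compact set
$K\subset\M\setminus\D$ and to consider subsets of $\varphi^{-1}(t)\cap K$.

{\bf Step I.} We claim that, uniformly for $x\in K$,
\begin{equation}\label{small}
\tilde\mu\bigl(\varphi(\Bx(x,r))\bigr)=o(r^{\tilde\nu}).
\end{equation}
Take sequences $x_j\to x$ in $K$ and $r_j\to0$. In the notation of
Theorem~\ref{blowup},
$$
r_j^{-\tilde\nu}\,\tilde\mu\bigl(\varphi(\Bx(x_j,r_j))\bigr)
=\int\limits_{\psi_j(B)}|\det\widetilde P_{\varphi(x_j),r_j}(w)|\,dw.
$$
The integrands are uniformly bounded. The sets $\psi_j(B)$ lie in shrinking
neighborhoods of the compact set $L(B)$, which has Lebesgue measure zero
because $L$ is not onto. This proves \eqref{small}.

{\bf Step II.} Take $\Lambda$ from Lemma~\ref{curves} for $K$. For small
$r$, choose a maximal disjoint family of boxes $\Bx(x_i,r/\Lambda)$ with
$x_i\in K$. They lie in a fixed compact set, so by \eqref{volume} there are
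$O(r^{-\nu})$ of them. By maximality and Lemma~\ref{curves}(b), the boxes
$\Bx(x_i,r)$ cover $K$. Let $f_r(t)$ be the number of these boxes that meet
$\varphi^{-1}(t)$. This is the sum of the indicator functions of the compact
sets $\varphi(\Bx(x_i,r))$, and \eqref{small} gives
$$
\int\limits_{\tM}r^sf_r(t)\,d\tilde\mu(t)
=r^s\cdot O(r^{-\nu})\cdot o(r^{\tilde\nu})\to0.
$$
Hence there is a sequence $r\to0$ along which $r^sf_r(t)\to0$ for almost
all~$t$.

Fix such a $t$ and a set $E\subset\varphi^{-1}(t)\cap K$. By
Lemma~\ref{curves}(b), each box $\Bx(x_i,r)$ that meets $E$ lies in a box of
radius $\Lambda r$ centered in $E$. Therefore
$\cH^s_{\Lambda r}(E)\le\omega_s\Lambda^sr^sf_r(t)\to0$ along the sequence,
and $\cH^s(E)=0$.
\end{proof}

\section{The Coarea Formula}

\begin{thm}[Coarea Formula]\label{main}
Let Assumption~$\ref{assump}$ hold.

{\bf I.} For almost all $t\in\tM$, the set function $\cH^{\nu-\tilde\nu}$ is
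a measure on the Borel subsets of $\varphi^{-1}(t)$. For every Borel set
$E\subset\M$,
\begin{equation}\label{volumeform}
\int\limits_E\cJ(x)\,d\mu(x)
=\int\limits_{\tM}\cH^{\nu-\tilde\nu}\bigl(E\cap\varphi^{-1}(t)\bigr)\,
d\tilde\mu(t),
\end{equation}
and the integrand on the right is $\tilde\mu$-measurable.

{\bf II.} Normalize the measures on $\M$ and $\tM$ as
$\cH^\nu=\omega_\nu\mu/b$ and
$\cH^{\tilde\nu}=\omega_{\tilde\nu}\tilde\mu/\tilde b$, where
$b,\tilde b>0$ are constants. Then \eqref{srcoarea} holds with
\begin{equation}\label{srfactor}
\cJ^{SR}_{\tN}(\varphi,x)=
\sqrt{\det\bigl(\hD\varphi(x)\hD\varphi(x)^*\bigr)}\cdot
\frac{b}{\omega_\nu}\cdot\frac{\omega_{\tilde\nu}}{\tilde b}\cdot
\frac{\omega_{\nu-\tilde\nu}}{\prod_k\omega_{n_k-\tilde n_k}}
\end{equation}
on $\D$, and $\cJ^{SR}_{\tN}(\varphi,x)=0$ elsewhere.
\end{thm}

\begin{proof}
Let $t$ lie outside the null set of Theorem~\ref{singular}, which does not
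depend on $E$. Put $E_t=E\cap\varphi^{-1}(t)$. Corollary~\ref{regular},
subadditivity and Theorem~\ref{singular} give
$$
\sigma_t(E\cap\D)\le\cH^s(E_t)
\le\cH^s(E_t\cap\D)+\cH^s(E_t\setminus\D)=\sigma_t(E\cap\D).
$$
Thus $\cH^s(E_t)=\sigma_t(E\cap\D)$. Since $\cJ=0$ outside $\D$, claim
{\bf I} follows from \eqref{fubini}. For claim {\bf II}, take $E=\M$ and
multiply \eqref{volumeform} by $\omega_{\tilde\nu}/\tilde b$.
\end{proof}

\begin{rem}\label{normalization}
For $b=\omega_N$ and $\tilde b=\omega_{\tN}$, the factor \eqref{srfactor} is
that of \cite[Definition 3.18]{KV}, and claim {\bf II} is
\cite[Theorem 6.1]{KV}. This normalization of the measures on $\M$ and $\tM$
is the one implicit in \cite[Remark 3.19]{KV}. One may instead construct
these two measures from boxes, like the measure on the level sets. By
Corollary~\ref{regular}, one must then take $b=\prod_k\omega_{n_k}$ and
$\tilde b=\prod_k\omega_{\tilde n_k}$. The two conventions give different
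constants. For instance, for $\varphi:\mathbb H^1\to\R$ the factor is
$\frac{b\,\omega_3}{4\omega_4}|\nabla_H\varphi|$, with $b=4\pi/3$ in the
first case and $b=2\pi$ in the second. Theorem~\ref{main} covers both.
\end{rem}

\begin{rem}\label{gluing}
If the bases exist only locally, partition $\M$ and $\tM$ into countably
many Borel sets $E_p$ and $\widetilde E_q$, each lying in the domain of one
basis, and use that basis to define the measures and the coarea factor on
it. Apply \eqref{volumeform} to each set
$E_p\cap\varphi^{-1}(\widetilde E_q)$ and sum over $p$ and $q$. This gives
\eqref{srcoarea} globally.
\end{rem}

\begin{rem}
The condition $\nu\ge\tilde\nu$ serves only to give a meaning to
$\cH^{\nu-\tilde\nu}$. If $\nu<\tilde\nu$, then $\D=\varnothing$, and the
relation $r^sf_r(t)\to0$ in the proof of Theorem~\ref{singular} shows that
almost every level set is empty. Both sides of \eqref{srcoarea} then vanish.
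\end{rem}

\end{document}
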